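\documentclass[12pt,a4paper]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\U}{{\mathcal U}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{The universal definable ambit via orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group definable in a structure $M$, and $G^*$ the corresponding group in a monster model. Krupi\'nski described the universal $\Delta$-definable $G$-ambit as the quotient of $G^*$ by the finest $M$-type-definable equivalence relation which identifies all coheir products of any two given $\Delta$-types. We give a short proof of this theorem in its full generality. A flow is $\Delta$-definable exactly when certain orbit closures in its product with the type space are graphs of functions. For the type space itself, the fibers of these closures are the sets of coheir products, and collapsing them yields the universal ambit. The existence of this ambit and the formula for its semigroup operation, on which the original proof depends, become consequences.
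\end{abstract}

\maketitle

\section{Introduction}

The study of a definable group $G$ through its actions on spaces of types goes back to Newelski \cite{Ne1,Ne2}. Gismatullin, Penazzi and Pillay \cite{GiPePi} introduced definable $G$-flows and proved that the type space $S_G(M)$ is the universal definable $G$-ambit, provided that all its points are definable types. Without this hypothesis, $S_G(M)$ may fail to be a definable flow. One can then pass to the externally definable category, as in \cite{KrPi1}, or ask which types have to be identified in order to obtain a definable flow.

Krupi\'nski \cite{Kr} answered this question, and did so locally, for a set $\Delta$ of formulas allowing left and right translations. Given $\Delta$-types $p$ and $q$ over $M$, call $ab$ a {\em coheir product} of $p$ and $q$ if $a\models p$, $b\models q$, and $\tp_\Delta(a/M,b)$ is finitely satisfiable in $M$. Let $\bar F_\Delta$ be the finest $M$-type-definable equivalence relation on $G^*$ under which, for each $p$ and $q$, all coheir products of $p$ and $q$ are equivalent. His main theorem \cite[Theorem 3.8]{Kr} states that $G^*/\bar F_\Delta$ is the universal $\Delta$-definable $G$-ambit. This quotient is used in \cite[Subsection 2.2]{KrPi2} to treat topological groups. For sufficiently saturated $M$, a different description of the universal definable ambit, by means of stable functions, is given in \cite{HrKrPi}. We are not aware of any proof of the general theorem other than the original one.

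That proof has five steps.
\begin{enumerate}
\item A universal ambit is found inside the product of all $\Delta$-definable ambits.
\item An extension lemma for definable maps presents it as $G^*/E'_\Delta$, for a relation $E'_\Delta$ which is so far unknown.
\item Universality is used to put a semigroup operation on this quotient.
\item The operation is computed in terms of coheirs, using a basis of the quotient topology and a net indexed by pairs of formulas. This gives $\bar F_\Delta\subseteq E'_\Delta$.
\item For the other inclusion, the orbit maps of $G^*/\bar F_\Delta$ are extended to $G^*$, the extensions are shown to be definable because finite satisfiability is a type-definable condition, and the two quotients are compared.
\end{enumerate}

Our proof keeps a form of the extension lemma and needs none of the other four steps. Write $S$ for the space of $\Delta$-types, and for a point $y$ of a flow $Y$ let $\Gamma_y$ be the orbit closure of $(\tp_\Delta(e/M),y)$ in $S\times Y$. Then $Y$ is $\Delta$-definable if and only if every $\Gamma_y$ is the graph of a function. The advantage of $\Gamma_y$ over an extension of the orbit map is that it exists whether or not $Y$ is definable, and that it is preserved by homomorphisms. So it is enough to compute it in the zero-dimensional flow $S$, where the computation just unwinds the definition of closure. This settles both inclusions at once, and it tells us exactly which quotients of $S$ are $\Delta$-definable.

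The tools are classical. Lemma \ref{lem:graph} is a closed graph version of Taimanov's extension theorem \cite{Ta}, whose model-theoretic form is \cite[Lemma 3.2]{GiPePi} (see also \cite[Proposition 3.8]{GiPePi}); the two separation arguments in its proof come from there. Viewing an orbit closure in a product as a candidate for the graph of a homomorphism is a standard device in topological dynamics. Lemma \ref{lem:closure} rests on the familiar description of coheirs as limits of realized types, which also underlies \cite{Ne1,Ne2}, and one of its inclusions is implicit in the proof of \cite[Proposition 3.5]{Kr}. What we add is the observation that the relation generating $\bar F_\Delta$ is precisely that of lying in a common fiber of some $\Gamma_q$, $q\in S$, and the resulting proof.

In Section \ref{sec:prelim}, we give the definitions and prove two routine compactness facts. In Section \ref{sec:ambit}, we prove the theorem and then read off the semigroup operation. No result of \cite{Kr} is used.

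\section{Preliminaries}\label{sec:prelim}

A {\em $G$-flow} is a compact Hausdorff space with an action of the discrete group $G$ by homeomorphisms, and a {\em homomorphism} of flows is a continuous equivariant map. A {\em $G$-ambit} $(G,Y,y_0)$ is a flow $Y$ together with a base point $y_0$ such that $\cl(Gy_0)=Y$. Homomorphisms of ambits are required to preserve base points. They are onto, and there is at most one from a given ambit to another. For a map $h$, we put $\ker h=\{(r,r_1): h(r)=h(r_1)\}$. The quotient of a compact Hausdorff space $Y$ by an equivalence relation closed in $Y^2$ is compact Hausdorff \cite[Chapter I, \S10.4]{Bo}. So the quotient of an ambit by a closed, $G$-invariant equivalence relation is an ambit.

The model-theoretic setting is that of \cite{Kr}. The group $G$ is $\emptyset$-definable in an arbitrary structure $M$, and $G^*=G(\C)$ for a monster model $\C\succ M$. We fix a set $\Delta$ of formulas of the form $\psi(y\cdot x\cdot z;\bar w)$, with object variable $x$, one of which is $G(y\cdot x\cdot z)$. Up to equivalence, a {\em $\Delta$-formula over $A$} is a Boolean combination of instances of members of $\Delta$ with parameters in $\dcl(A)$. Thus, if $\varphi(x)$ is a $\Delta$-formula over $M$, then so is $\varphi(gx)$ for $g\in G$, while $\varphi(xb)$ is a $\Delta$-formula over $M,b$ for $b\in G^*$.

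Let $S=S_{G,\Delta}(M)$ be the Stone space of complete $\Delta$-types over $M$ containing $G(x)$, and let $t\colon G^*\to S$ be the surjection
$$t(a)=\tp_\Delta(a/M).$$
The clopen subsets of $S$ are the sets $[\varphi]=\{p\in S:\varphi\in p\}$, where $\varphi$ is a $\Delta$-formula over $M$. The action $g\,t(a)=t(ga)$ makes $(G,S,t(e))$ an ambit, the orbit of $t(e)$ being dense because $M\prec\C$.

\begin{dfn}
A map $f$ from $G$ to a compact Hausdorff space $Y$ is {\em $\Delta$-definable} if for any disjoint closed $C_1,C_2\subseteq Y$ some $\Delta$-formula over $M$ is true on $f^{-1}[C_1]$ and false on $f^{-1}[C_2]$. A flow or ambit $Y$ is {\em $\Delta$-definable} if all the orbit maps $g\mapsto gy$, $y\in Y$, are. A $\Delta$-definable ambit is {\em universal} if it has a homomorphism of ambits to every $\Delta$-definable ambit.
\end{dfn}

In \cite{Kr}, $E_\Delta$ denotes the kernel of the homomorphism of ambits from $S$ to the universal $\Delta$-definable ambit. We do not assume that these exist. If they do, then $E_\Delta$ is well defined, as a universal ambit is unique up to isomorphism. For any relation $Q$ on $S$, we write $Q'$ for its pullback to $G^*$:
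$$Q'(\alpha,\beta)\iff Q(t(\alpha),t(\beta)).$$

For $a,b\in G^*$, write $a\downarrow b$ if $\tp_\Delta(a/M,b)$ is finitely satisfiable in $M$ (equivalently, in $G$).

\begin{dfn}[{\cite[Section 3]{Kr}}]\label{dfn:F}
The relation ${F_0}_\Delta$ on $G^*$ consists of the pairs $(ab,a_1b_1)$ such that
$$t(a)=t(a_1),\qquad t(b)=t(b_1),\qquad a\downarrow b,\qquad a_1\downarrow b_1.$$
The finest $M$-type-definable equivalence relation on $G^*$ containing ${F_0}_\Delta$ (equivalently, containing its transitive closure) is denoted by $\bar F_\Delta$.
\end{dfn}

The next two facts are standard: the first is the existence of coheirs, and the second compares the logic topology with the Stone topology (cf.\ \cite[Remark 3.7]{Kr}). Recall that the closed sets of the {\em logic topology} on a bounded quotient of $G^*$ are those with type-definable preimage.

\begin{fct}\label{fct:coheir}
Let $b\in G^*$. A set $\Sigma(x)$ of $\Delta$-formulas over $M,b$ is finitely satisfiable in $G$ if and only if it is realized by some $a\in G^*$ with $a\downarrow b$.
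\end{fct}

\begin{proof}
$(\Leftarrow)$ holds by definition. For $(\Rightarrow)$, choose an ultrafilter on $G$ containing the sets $\theta(\C)\cap G$, $\theta\in\Sigma$. The formulas $\theta(x)$ over $\dcl(M,b)$ with $\theta(\C)\cap G$ in this ultrafilter form a complete type which contains $\Sigma$ and is finitely satisfiable in $G$. Let $a$ realize it.
\end{proof}

\begin{fct}\label{fct:pullback}
The map $Q\mapsto Q'$ is an inclusion-preserving bijection from the closed equivalence relations on $S$ to the $M$-type-definable equivalence relations on $G^*$ which contain $\ker t$. For each such $Q$, the map $t$ induces a homeomorphism $G^*/Q'\to S/Q$.
\end{fct}

\begin{proof}
Since $t$ is onto, pullback is a bijection from all equivalence relations on $S$ to all those on $G^*$ containing $\ker t$. So it suffices to check that under $t\colon (G^*)^n\to S^n$, $n=1,2$, closed sets have $M$-type-definable preimages and type-definable sets have closed images. The former holds as closed sets are intersections of clopen sets. For the latter, suppose that $(p_i)_{i\leq n}$ is outside the image of the set defined by a partial type $\Sigma$. By saturation, $\Sigma\cup\bigcup_i p_i(x_i)$ is inconsistent, so some neighborhood $\prod_i[\varphi_i]$ of $(p_i)_{i\leq n}$ misses that image.
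\end{proof}

\section{Universal $\Delta$-definable $G$-ambit}\label{sec:ambit}

For a point $y$ of a $G$-flow $Y$, put
$$\Gamma_y=\cl\{(t(g),gy): g\in G\}\subseteq S\times Y.$$
This is the orbit closure of $(t(e),y)$ under the diagonal action. Its {\em fibers} are the sets $\{z\in Y:(p,z)\in\Gamma_y\}$, $p\in S$. We call $\Gamma_y$ {\em single-valued} if no fiber has two distinct points.

\begin{lem}\label{lem:graph}
The map $g\mapsto gy$ is $\Delta$-definable if and only if $\Gamma_y$ is single-valued. In that case, $\Gamma_y$ is the graph of a homomorphism $h_y\colon S\to Y$ with $h_y(t(e))=y$.
\end{lem}

\begin{proof}
Suppose that the map is $\Delta$-definable, and let $p\in S$. Given $z_1\neq z_2$ in $Y$, choose disjoint closed neighborhoods $C_1,C_2$ of these points, and a $\Delta$-formula $\varphi$ over $M$ which holds of $g$ when $gy\in C_1$ and fails when $gy\in C_2$. The orbit of $(t(e),y)$ misses both $[\neg\varphi]\times C_1$ and $[\varphi]\times C_2$. Hence $(p,z_1)\notin\Gamma_y$ if $\neg\varphi\in p$, and $(p,z_2)\notin\Gamma_y$ if $\varphi\in p$. So $\Gamma_y$ is single-valued.

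Conversely, suppose that $\Gamma_y$ is single-valued. Its projection to $S$ is compact and dense, so $\Gamma_y$ is the graph of a function $h_y$ defined on all of $S$, and $h_y(t(g))=gy$. This function is continuous because its graph is compact, and equivariant because its graph is $G$-invariant. If $C_1,C_2\subseteq Y$ are disjoint and closed, then some clopen set $[\varphi]$ contains $h_y^{-1}[C_1]$ and misses $h_y^{-1}[C_2]$. Then $\varphi$ holds of $g$ when $gy\in C_1$ and fails when $gy\in C_2$.
\end{proof}

Now take $Y=S$. To make this flow $\Delta$-definable, we collapse the fibers. Define
$$R_0=\{(r,r_1)\in S^2 : (p,r),(p,r_1)\in\Gamma_q \text{ for some } p,q\in S\},$$
and let $R$ be the smallest closed equivalence relation on $S$ containing $R_0$. Each $\Gamma_q$ is $G$-invariant, hence so is $R_0$. As $G$ acts by homeomorphisms, $R$ is $G$-invariant too. Thus, $S/R$ is an ambit.

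\begin{prop}\label{prop:universal}
i) Let $h\colon S\to Y$ be a surjective homomorphism of flows. Then $Y$ is $\Delta$-definable if and only if $R\subseteq\ker h$.\\
ii) $(G,S/R,t(e)/R)$ is the universal $\Delta$-definable $G$-ambit. In particular, $E_\Delta=R$.
\end{prop}

\begin{proof}
i) The continuous map $\id\times h$ takes the orbit of $(t(e),q)$ onto the orbit of $(t(e),h(q))$. By compactness, it does the same with their closures:
\begin{equation}\label{eq:image}
\Gamma_{h(q)}=(\id\times h)[\Gamma_q]\qquad\text{for all } q\in S.
\end{equation}
So $\Gamma_{h(q)}$ is single-valued if and only if $h$ is constant on each fiber of $\Gamma_q$. Since $h$ is onto, Lemma \ref{lem:graph} shows that $Y$ is $\Delta$-definable if and only if $R_0\subseteq\ker h$. It remains to note that $\ker h$ is a closed equivalence relation.

ii) By (i), $S/R$ is $\Delta$-definable. If $(G,Y,y_0)$ is any $\Delta$-definable ambit, then Lemma \ref{lem:graph} provides a homomorphism of ambits $h_{y_0}\colon S\to Y$, which factors through $S/R$ by (i).
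\end{proof}

All that is left is to compute the sets $\Gamma_q$.

\begin{lem}\label{lem:closure}
For every $b\in G^*$, we have $\Gamma_{t(b)}=\{(t(a),t(ab)) : a\in G^*,\ a\downarrow b\}$.
\end{lem}

\begin{proof}
A basic open set $[\varphi]\times[\psi]$ meets the orbit $\{(t(g),t(gb)):g\in G\}$ if and only if $\varphi(x)\wedge\psi(xb)$ has a solution in $G$. So $(p,r)\in\Gamma_{t(b)}$ if and only if $p(x)\cup r(xb)$ is finitely satisfiable in $G$. By Fact \ref{fct:coheir}, this means that there is $a\downarrow b$ with $t(a)=p$ and $t(ab)=r$.
\end{proof}

\begin{thm}[{Krupi\'nski \cite[Theorem 3.8]{Kr}}]\label{thm:main}
The relations $\bar F_\Delta$ and $E'_\Delta$ coincide. With the logic topology and the action $g(a/\bar F_\Delta)=ga/\bar F_\Delta$, the triple $(G,G^*/\bar F_\Delta,e/\bar F_\Delta)$ is the universal $\Delta$-definable $G$-ambit.
\end{thm}

\begin{proof}
Substituting Lemma \ref{lem:closure} into the definition of $R_0$, with $p=t(a)=t(a_1)$ and $q=t(b)=t(b_1)$, we get
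$$R_0=\{(t(\alpha),t(\beta)) : {F_0}_\Delta(\alpha,\beta)\}.$$
So a relation $Q$ on $S$ contains $R_0$ if and only if $Q'$ contains ${F_0}_\Delta$. Moreover, ${F_0}_\Delta$ contains $\ker t$ (take $a=a_1=e$ in Definition \ref{dfn:F}). Hence Fact \ref{fct:pullback} matches the closed equivalence relations containing $R_0$ with the $M$-type-definable equivalence relations containing ${F_0}_\Delta$. Taking the smallest on each side gives $R'=\bar F_\Delta$. By the same fact, $t$ induces a homeomorphism $G^*/\bar F_\Delta\to S/R$, and the action and base point of $S/R$ correspond under it to those in the statement. Both assertions now follow from Proposition \ref{prop:universal}(ii).
\end{proof}

The semigroup operation played no role above. Its description, which is \cite[Proposition 3.5]{Kr}, follows from the same computation. Let $\pi$ be the quotient map from $S$ to $\U=S/R$, and put $u_0=\pi(t(e))$.

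\begin{cor}
There is a unique operation $*$ on $\U$ which is continuous in the left coordinate and satisfies $(gu_0)*v=gv$ for all $g\in G$ and $v\in\U$. It is associative, and
$$\pi(t(a))*\pi(t(b))=\pi(t(ab))\qquad\text{whenever } a\downarrow b.$$
\end{cor}

\begin{proof}
Uniqueness holds as $Gu_0$ is dense. For $v\in\U$, the ambit $(G,\cl(Gv),v)$ is $\Delta$-definable, so universality gives an endomorphism $u\mapsto u*v$ of the flow $\U$ sending $u_0$ to $v$. The endomorphisms $u\mapsto(u*v)*w$ and $u\mapsto u*(v*w)$ agree at $u_0$, hence everywhere. Finally, let $v=\pi(t(b))$. The homomorphism $p\mapsto\pi(p)*v$ sends $t(e)$ to $v$, so it equals $h_v$. By (\ref{eq:image}) and Lemma \ref{lem:closure}, its graph $\Gamma_v$ contains $(t(a),\pi(t(ab)))$ whenever $a\downarrow b$.
\end{proof}

We end with an illustration of a fiber with two points; compare the circle in \cite[Example 4.13]{Kr}.

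\begin{ex}
Let $M=(\mathbb Q,+,<)$ and $G=(\mathbb Q,+)$, and let $\Delta$ contain all formulas of the allowed form. For irrational $\xi$, let $p_\xi\in S$ be the cut at $\xi$, and let $0^-,0^+\in S$ be the types of the negative and of the positive infinitesimals. As $g\in\mathbb Q$ approaches $-\sqrt2$, the type $t(g)$ tends to $p_{-\sqrt2}$, whereas $g+p_{\sqrt2}=p_{g+\sqrt2}$ tends to $0^-$ or $0^+$, depending on the side of approach. So $0^-$ and $0^+$ lie in one fiber of $\Gamma_{p_{\sqrt2}}$, and every definable quotient of $S$ identifies them.
\end{ex}

\end{document}
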